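# LEAST WEIGHT HIERARCHIES AND THE CERTIFICATION OF THURSTON NORM

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

What does it take to convince someone that a surface in a 3-manifold is as simple as its homology class allows? Lackenby [12], following a strategy announced by Agol [1], showed that a short certificate always exists. The purpose of this paper is to give a much shorter proof of his theorem.

For a compact orientable surface $S$, let $\chi_-(S)$ be the sum of $-\chi$ over its components of negative Euler characteristic. For a compact orientable 3-manifold $M$, the *Thurston norm* $x(\phi)$ of $\phi\in H^1(M)$ is the least value of $\chi_-$ on a surface dual to $\phi$. It extends to a seminorm on real cohomology [15].

An instance of THURSTON NORM OF A HOMOLOGY CLASS consists of a triangulation of $M$, a simplicial 1-cocycle representing $\phi$, and an integer $\nu$, with all numbers in binary. The question is whether $x(\phi)=\nu$. The manifold may be reducible and may have any boundary.

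**Theorem 1.1** (Lackenby). *THURSTON NORM OF A HOMOLOGY CLASS is in NP.*

A knot in $S^3$ is non-trivial exactly when a generator of $H^1$ of its exterior has positive norm. This norm is at most the crossing number, and the exterior can be triangulated from a diagram in polynomial time [7]. So we also obtain the following.

**Corollary 1.2.** *KNOTTEDNESS is in NP.*

### 1.1. Overview of the proof

It suffices to treat closed irreducible manifolds. Our certificate is a sutured manifold hierarchy, and the difficulty is to keep it small.

We measure a surface by the pair $(\chi_-,\text{weight})$, and we begin by cutting along a surface that minimises this pair in its homology class. In the resulting sutured manifold, *both* $R_+$ and $R_-$ minimise the pair. We call such a manifold *balanced*. The main idea is to carry this property, rather than tautness alone, down the hierarchy.

In a balanced manifold, a suitable decomposing surface remains minimal when any number of copies of $R_+$ and $R_-$ are added to it. It can therefore be spun towards the whole boundary, and minimality forces the spun surface to be normal. Cutting along it turns each tetrahedron into one tetrahedron or two prisms, together with product pieces. Prisms remain prisms, and at least one tetrahedron is lost. After the product pieces are simplified, the new manifold is again balanced. So a triangulation with $t$ tetrahedra yields a hierarchy with at most $t+1$ stages, each having $O(t)$ cells of just three kinds.

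### 1.2. Comparison with earlier work

Sutured hierarchies are due to Gabai [5], and we use them in the form given by Scharlemann [14]. The proposal to use them as certificates, with surfaces in spun normal form, is Agol's. According to the accounts in [11] and [12, Section 1.3], his unpublished argument reaches normal form through Gabai's theory of normal laminations [6]. Spun normal surfaces go back to Thurston, and in general a spun surface cannot be normalised; see Walsh [17]. Balance is what removes this obstruction here.

As far as we know, [12] contains the only complete earlier proof of Theorem 1.1. From it we take the parallelity bundle and its computation by the Agol–Hass–Thurston algorithm, annular swaps, the use of Tollefson and Wang's theorem for the first surface, and the reduction by doubling. We use none of its results. We do not need its complexity of handle structures, its regulated surfaces and their summation theory, or its decorated sutured manifolds. Nor do we need the JSJ decomposition, or certificates for Seifert fibre spaces, products or the 3-sphere.

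Several other ideas are borrowed. Lemma 7.1 is a weighted, quantitative form of Gabai's device of adding copies of $R_+$ to a homology class. The resulting surfaces are analogous to Bangert's heteroclinic minimisers [3]. Closing up sutures with an auxiliary surface comes from Kronheimer and Mrowka [9]. Section 9 uses the crushing operation of Casson, Jaco and Rubinstein [8, 4].

Corollary 1.2 has other proofs. Kuperberg [10] gave one assuming the Generalised Riemann Hypothesis, an assumption which Baldwin and Sivek are reported in [13] to have removed. Lackenby [13] has given another using boundary patterns, in which, as here, closed summands may be discarded without being recognised. These results concern knottedness and incompressibility rather than the Thurston norm.

### 1.3. Structure of the paper

Section 2 states the three published theorems that we rely on. Sections 3 and 4 introduce our cell structures, spun normal surfaces and their guts, and Section 5 computes the guts. Section 6 shows that balance is inherited, and Section 7 constructs the decomposing surfaces. Section 8 gives the certificate for closed irreducible manifolds, and Section 9 deals with the general case.

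## 2. Preliminaries

### 2.1. Sutured manifolds

Our 3-manifolds are oriented. Surfaces in them are properly embedded and transversely oriented, unless stated otherwise. A simple closed curve in a surface is *essential* if it bounds no disc there.

A *sutured manifold* is a compact 3-manifold $W$ whose boundary is divided by curves $\gamma$ into a part $R_+$ pointing outwards and a part $R_-$ pointing inwards. It is *taut* if it is irreducible and $R_\pm$ are incompressible and minimise $\chi_-$ in $H_2(W,N(\gamma))$. Cutting along a surface $S$ gives a sutured manifold $W\backslash S$.

**Theorem 2.1** (Gabai [5]; Scharlemann [14, Theorem 3.6 and Lemma 4.2]).

(i) *Suppose that no curve of $\partial S$ bounds a disc in $R_\pm$, and that no component of $W$ is a solid torus without sutures. If $W\backslash S$ is taut, then $W$ is taut and $S$ minimises $\chi_-$ in $H_2(W,N(\partial S))$.*

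(ii) *Let $S$ be a disc meeting $\gamma$ twice, or an annulus joining an essential curve of $R_-$ to an essential curve of $R_+$. Then $W$ is taut if and only if $W\backslash S$ is.*

**Lemma 2.2.** *Let $W=G\cup P$, where $P=F\times I$ has fibres running from $R_-$ to $R_+$. Suppose that $G\cap P$ is a union of components of $\partial F\times I$, regarded as sutures of $G$, and that the other components are sutures of $W$. Suppose also that each component of $P$ contains either a suture of $W$ or a vertical annulus as in Theorem 2.1(ii). Then $W$ is taut if and only if $G$ is.*

*Proof.* Cut along one such annulus in each component of $P$ that has no suture. Every component of $F$ now has a boundary circle not attached to $G$. Arcs ending on these circles cut $F$ into discs and collars of the attached circles. Cutting along the vertical discs over these arcs leaves a copy of $G$ and some product balls. Apply Theorem 2.1(ii). $\square$

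**Lemma 2.3.** *Let $M'$ be obtained from a closed 3-manifold $M$ by cutting along a sphere and attaching two balls. Then any $\phi\in H^1(M)$ has the same norm as the class it induces on $M'$.*

*Proof.* A surface in $M$ can be compressed until it misses the sphere, without increasing $\chi_-$. Conversely, a surface dual to the induced class can be moved off the two balls. It then represents $\phi$ once copies of the sphere are added. $\square$

### 2.2. Two results from normal surface theory

A normal surface is *lw-taut* if it minimises $\chi_-$ in its homology class and, subject to this, has the fewest points on the 1-skeleton.

**Theorem 2.4** (Tollefson–Wang [16, Theorem 3.3]). *Let $M$ be closed and irreducible, with a simplicial triangulation having $t$ tetrahedra, and let $\phi\in H^1(M)$ be non-zero. Then $\phi$ is a positive combination of the classes of at most $7t$ normal surfaces $V_i$, each having $2^{O(t)}$ discs, with the following property. Every normal sum $\sum a_iV_i$ with non-negative integer coefficients can be oriented so that it is lw-taut and represents $\sum a_i[V_i]$.*

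Tollefson and Wang prove this property for all surfaces in the smallest face of the normal solution cone that contains a given lw-taut surface. We take the $V_i$ on extreme rays of that face, using Carathéodory's theorem. Their size is bounded by [7, Lemma 6.1].

An lw-taut surface in $M$ has no sphere components, and $\chi$ is additive under normal sum. So for all real $a_i\ge0$,
$$x\Big(\sum a_i[V_i]\Big)=\sum a_i\,\chi_-(V_i).\tag{1}$$

**Theorem 2.5** (Agol–Hass–Thurston [2]). *Suppose we are given $k$ bijections $i\mapsto\pm i+b$ between subintervals of $\{1,\dots,a\}$, and a function $\{1,\dots,a\}\to\{0,\dots,a\}^d$ that is constant on each part of a partition into $m$ intervals. Then the sums of this function over the orbits can be listed, with multiplicities, in time polynomial in $k$, $m$, $d$ and $\log a$.*

## 3. Cell structures and least surfaces

### 3.1. Cells

We use three kinds of cell:

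(i) a *tetrahedron*, with its vertices truncated;

(ii) a *prism*, which is either half of a truncated tetrahedron cut along a normal quadrilateral;

(iii) a *block*, which is a polygon times $I$.

The *caps* of a cell are its truncation triangles, its quadrilateral, or its two polygons. So the three kinds of cell have four, three and two caps respectively. The remaining sides are called *faces*, and each is a hexagon or a rectangle. A prism has two of each. An *edge* is a 1-cell that lies in no cap.

A *cell structure* on a sutured manifold $N$, without sutures or boundary spheres, consists of some *vertex balls* in its interior and a decomposition of their complement into cells with all faces glued in pairs. The caps thus cover $\partial N$ and the vertex spheres. The blocks of such a structure will always be triangular. A triangulation of a closed manifold is an example. Let $\Gamma(N)\subset N$ be the graph with a vertex in each tetrahedron and prism, and an edge through each hexagon.

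Surfaces are assumed to avoid the vertex balls. A disc in a cell is *normal* if its boundary avoids the caps, meets some edge, and meets no edge twice. Such a disc is determined by the way it partitions the caps. So it is either parallel to a cap or a quadrilateral in a tetrahedron.

### 3.2. Least surfaces

Give each edge a real weight, which is at least 1. Let $w(S)$ be the weighted number of points of $S$ on the edges. The *cost* of $S$ is the pair $(\chi_-(S),w(S))$, and costs are ordered lexicographically.

Two surfaces are *homologous* if they have the same oriented boundary and their difference vanishes in $H_2(N)$. A surface is *least* if no homologous surface has lower cost and each of its closed components meets an edge. The union of the cells with the edges removed retracts to a graph, so a closed surface missing the edges is null-homologous. Hence every surface is homologous to a least one.

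**Lemma 3.1.** *Let $N$ be taut, and let $S$ be a least surface whose boundary curves are essential in $\partial N$.*

(i) *$S$ is incompressible, and has no spheres, no discs and no null-homologous union of closed components.*

(ii) *Replace the part of $S$ in each cell by discs with the same boundary, and discard closed components that miss the edges. The result is least, and none of its discs meets an edge of its cell twice.*

(iii) *There is no $I$-bundle $U\subset N$ over an annulus or Möbius band with all of the following properties: $U\cap S$ is its horizontal boundary and meets an edge; its vertical boundary misses the edges and meets $S$ in essential curves; and $S$ points everywhere into $U$ or everywhere out of $U$.*

*Proof.* (i) There are no discs because $\partial N$ is incompressible. A null-homologous union of closed components, such as a sphere or a compressible torus, could be deleted to reduce $w$. Compressing any other component would reduce $\chi_-$.

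(ii) The replacement is achieved by compressing and discarding, so it does not increase the cost. If a disc met an edge twice, some disc would meet that edge in two adjacent points. An isotopy would remove these points.

(iii) Exchanging the horizontal boundary of $U$ for its vertical boundary would preserve $\chi_-$ and the homology class, and would reduce $w$. $\square$

We say that $N$ is *balanced* if it is taut, it has no closed components, and the copies of $R_+$ and $R_-$ pushed into its interior are both least. These two surfaces are homologous, so they have a common cost $\rho$. By Lemma 3.1(i), each component of a balanced manifold meets both $R_+$ and $R_-$.

We write $S+R_\pm$ for the oriented double-curve sum of $S$ with a pushed-in copy of $R_\pm$. If $N$ is balanced and $\partial S$ is essential, this operation adds $\rho$ to the cost.

## 4. Spun normal surfaces and their guts

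### 4.1. Spinning

Let $N^\infty=N\cup(\partial N\times[0,\infty))$, with the cells extended along the collar. Let $N^j$ be the part up to height $j$, which is a copy of $N$.

Let $S\subset N$ be a compact surface with essential boundary. Choose $f\colon\partial N\to\mathbb R/\mathbb Z$ with $f^{-1}(0)=\partial S$, which winds once in the direction of the transverse orientation across a thin neighbourhood of each curve, and equals $1/2$ elsewhere. The *spin* of $S$ is
$$S^\infty=S\cup\{(p,s)\in R_\pm\times[0,\infty): f(p)\pm s=0\}.$$
For integers $j$, the surface $S^j=S^\infty\cap N^j$ is a copy of $S+jR_++jR_-$.

A *spun normal surface* is a surface $Z\subset N^\infty$ that is a locally finite union of normal discs, subject to the following condition. Each infinite end of an edge contains a *tail*, meaning an infinite run of consecutive points of $Z$ which all point outwards if the end lies over $R_+$, and inwards if it lies over $R_-$. When $N$ is closed, $Z$ is just an oriented normal surface.

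Every spun normal surface is a spin, after the collar lines are reparametrised. To see this, make the discs that are far out transverse to these lines. There is then a circle-valued function that vanishes on $Z$ and winds once between consecutive sheets. After reparametrising, it has the form $f(p)\pm s$. Adding a real function of $p$ to the coordinate $s$ replaces $f$ by any homotopic map. So we may arrange that $f$ has the form above, with $f^{-1}(0)$ essential.

### 4.2. The guts

Write $Z=S^\infty$, $W=N^\infty\backslash Z$ and $W^j=N^j\backslash S^j$. The surface $Z$ cuts the cells of $N^\infty$ into compact cells. Apart from blocks, a prism yields one prism, and a tetrahedron yields two prisms if it contains a quadrilateral and one tetrahedron otherwise.

A thin neighbourhood of all the blocks and rectangles of $W$ is an $I$-bundle $\mathcal B$ over a surface, the *parallelity bundle*. Removing $\mathcal B$ and the vertex balls leaves a copy of the *core* $H$, which consists of the tetrahedra and prisms of $W$ glued along hexagons only. The rectangles of the prisms form annuli in $\partial H$, and these make up the vertical boundary of $\mathcal B$.

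A component of $\mathcal B$ is a *product* if its fibres run from $R_-(W)$ to $R_+(W)$. Non-compact components are products, because they reach the tails. A product component is *essential* if its base is non-compact, or is non-planar, or has a boundary circle whose two copies in $\partial W$ are both essential. All other components of $\mathcal B$ are *inessential*.

We say that $Z$ is *admissible* if every inessential component has a compact planar base with non-empty boundary. Its *guts* $G=G(Z)$ is then the union of $H$, the inessential components and the vertex balls. This is a compact sutured manifold, whose sutures are the annuli where it meets the essential components.

The *closure* $\widehat G$ is obtained by attaching $F\times I$ along the sutures, where $F$ is a connected surface of genus one with one boundary circle for each suture. If there are no sutures, then $\widehat G=G$. We divide $\widehat G$ into cells by keeping the cells of $H$, and triangulating $F$ and the planar bases afresh. The number of cells is then linear in the number of cells of $H$.

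**Lemma 4.1.** *If $Z$ is admissible, then $\widehat G$, and $W^j$ for large $j$, are each of the form $G\cup P$ described in Lemma 2.2.*

*Proof.* For $\widehat G$, use the annulus over a non-separating curve in $F$.

For $W^j$, take $j$ so large that $W^j$ contains $H$ and the compact components of $\mathcal B$ that meet $H$. The rest of $W^j$, once $G$ is removed, is obtained from the essential components by truncating fibres at height $j$. The fibres shrink to points exactly along the sutures of $W^j$. So a component of $P$ without sutures has the same base as a compact essential component of $\mathcal B$. It therefore contains a vertical annulus whose boundary curves are essential in $\partial W$. They are essential in $R_\pm(W^j)$ too, since sliding along fibres embeds these surfaces in $\partial W$. $\square$

## 5. Computing the guts

Let $N$ have $n$ cells, and let $Z$ be a spun normal surface. Number the points of $Z$ on each edge by consecutive integers. A *description* of $Z$ lists:

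(i) for each edge, its interval of numbers and a tail at each infinite end;

(ii) for each type of normal disc, an interval indexing the discs of that type and, for each corner, the map $i\mapsto\pm i+b$ giving the number of that corner;

(iii) the transverse orientation of each cap of $H$ that lies on $Z$.

We require that every component of $\mathcal B$ either meets $H$ or contains an edge segment between two points of one tail. Then every component of $Z$ contains a cap of $H$ or a point of a tail, so its orientation is determined by the description.

Near the ends of $N^\infty$, the edge segments, rectangles and blocks of $\mathcal B$ form $O(n)$ infinite sequences. The following observation lets us ignore all but a bounded part of them.

**Lemma 5.1.** *Suppose that the cells of $\mathcal B$ are assigned depths, and that incident cells differ in depth by at most $b\geq1$. Suppose that the cells deeper than $d$ miss $H$ and lie in these sequences, and that moving them one term outwards preserves incidences and adds 1 to the depth. Then there is a bound $d+O(nb)$ such that any component of $\mathcal B$ going deeper is non-compact or lies between two copies of a component of $\partial N$.*

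*Proof.* A component lying wholly deeper than $d$ covers a component of $\partial N$. If it is compact, then the covering has degree one, because its sheets are ordered. Any other component going deeper than the bound contains a path, deeper than $d$, between two different terms of one sequence. Shifted copies of this path join up to form an infinite path. $\square$

**Proposition 5.2.** *One can decide in polynomial time whether a list is a description of an admissible spun normal surface and, if it is, construct $G$ and $\widehat G$. When $N$ is closed, one can also find the Euler characteristic and homology class of each component of the surface.*

*Proof.* Comparing intervals and maps decides whether the discs fit together to form an embedded surface, and determines $H$.

Let $a\geq1$ bound the absolute values of the integers in the list. The cells of $Z$ and of $\mathcal B$ come in $O(n)$ families, each indexed by an interval. Their incidences are maps $i\mapsto\pm i+b$ with $|b|=O(a)$. Apply Lemma 5.1, taking the depth of a cell to be the absolute value of its index. This gives a window of indices, of size $O(na)$, such that any component of $\mathcal B$ leaving the window is essential and contains a tail segment. We apply Theorem 2.5 inside this window.

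First apply it to the pairs consisting of a cell of $Z$ and a transverse direction. The prescribed orientations are consistent exactly when no orbit contains both a prescribed pair and the reverse of a prescribed pair. In the closed case, counting the cells and the signed edge points in each orbit gives the Euler characteristics and homology classes.

Next apply it to the cells of $\mathcal B$, with and without a direction on their fibres. In each orbit, count the cells of each dimension, the tail segments, the cells at the border of the window, and the occurrences of each rectangle of $H$. This checks the requirement following (iii). For each component inside the window, it also gives the Euler characteristic of the base, the annuli of $H$ that the component meets, and the way their boundary curves are joined by its horizontal boundary. A connected base with $k$ boundary circles is planar exactly when $\chi=2-k$.

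The curves bounding these annuli cut the relevant components of $\partial W$ into $O(n)$ pieces, each non-compact or of known topology. So we can decide which of the curves bound discs, and hence which components of $\mathcal B$ are essential. This decides admissibility. Together with the orientation of $N$, it also determines how to attach the planar bundles to $H$. $\square$

If $Z$ is admissible, then components of $\mathcal B$ with closed base are products. So parallel compact components of $Z$ are coherently oriented. To *prune* $Z$, keep just one component from each finite maximal family of parallel compact components. This does not change the guts. The infinite families consist of copies of components of $\partial N$, and can be included in the tails. Thus a pruned admissible surface has a description, provided that each component of $N$ contains a tetrahedron or a prism. This will always be the case.

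## 6. The guts of a minimising surface

A spun normal surface $Z=S^\infty$ is *minimising* if $S^j+R_+$ and $S^j+R_-$ are least in $N^j$ for all large $j$. When $N$ is closed, this just says that $Z$ is least.

**Proposition 6.1.** *Let $N$ be taut, with $n$ cells and weights in $[1,L]$. Let $Z$ be minimising and meet every component of $N^\infty$. Let $A$ be the total weight of the edge segments in the inessential components of $\mathcal B$. Then:*

(i) *$Z$ is admissible and $G$ is taut;*

(ii) *$\widehat G$ is balanced, for some weights in $[1,O(n)(L+A)]$;*

(iii) *either $G$ is a union of balls with one suture each, or some class in $H^1(\widehat G)$ is non-zero on $\Gamma(\widehat G)$.*

*Proof.* (i) Take $j$ large. When pushed into $W^j$, the surfaces $R_\pm(W^j)$ become the least surfaces $S^j+R_\pm$. So they minimise $\chi_-$, are incompressible, and have no spheres or discs. It follows that $S^j$ is incompressible and has no spheres, and so $W^j$ is irreducible. Thus $W^j$ is taut.

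Let $B$ be a compact component of $\mathcal B$. The fibres over a simple closed curve $\alpha$ in its base form an annulus or a Möbius band. By incompressibility, either all of its boundary curves bound discs in $\partial W$ or in vertex spheres, or none does.

Suppose that, for some $\alpha$, none does. Isotope $\alpha$ so that one of the fibres over it is an edge segment. If $B$ were not a product, its horizontal boundary would lie wholly in $R_+(W)$ or wholly in $R_-(W)$. The fibres over a neighbourhood of $\alpha$ would then contradict Lemma 3.1(iii). So $B$ is a product. If its base is planar, then some boundary circle is non-trivial in $\pi_1(W)$, because $\alpha$ is. Hence $B$ is essential.

Suppose instead that these curves bound discs for every $\alpha$. No Möbius band occurs, because an irreducible manifold with non-empty boundary contains no projective plane. So the base is orientable and has no non-separating curve. It is not a sphere, because $Z$ has no spheres and $W$ has no closed components. It is therefore planar with non-empty boundary.

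So $Z$ is admissible. Lemmas 4.1 and 2.2 now show that $G$ and $\widehat G$ are taut. Note also that $\partial\widehat G$ contains no spheres, since each of its components contains a copy of $F$ or is a component of $R_\pm(W^j)$.

(ii) An edge of $H$ that lies on no rectangle keeps the weight of the edge of $N$ containing it. The new edges of an inessential component share equally the total weight of its old edge segments. The edges of $F\times I$ get weight 1. At the end we multiply all weights by a common factor $O(n)$, so that they are at least 1. This does not affect which surfaces are least.

Let $Y\subset\widehat G$ be a least surface homologous to $R_+$. By Lemma 3.1(ii), we may take it to be normal. Some union of components of $Y$ divides $\widehat G$ into a negative side containing $R_-$ and a positive side containing $R_+$. By Lemma 3.1(i), this is all of $Y$. So $Y$ meets $F\times I$ in an odd number of copies of $F$, with alternating orientations. Applying Lemma 3.1(iii) over a non-separating curve in $F$ shows that there is only one copy.

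Now regard $Y\cap G$ as lying in $W^j=G\cup P$, and extend it by the middle level of $P$. This gives a surface $Y'$ homologous to $R_\pm(W^j)$. A normal surface meets all fibres of a bundle component equally often, so $Y\cap G$ has the same weight in $W^j$ as in $\widehat G$. The same holds for $R_\pm(G)$. Therefore
$$w(Y')-w(R_\pm(W^j))=w(Y)-w(R_\pm(\widehat G)),$$
and the same equation holds with $\chi$ in place of $w$.

The surface $Y'$ has no discs, as its boundary curves are essential in $\partial N$. It has no spheres, since a closed component either is a component of $Y$ or contains the core of an essential vertical annulus of $P$. As $\widehat G$ is taut, $\chi(Y)=\chi(R_\pm(\widehat G))$. Hence $\chi_-(Y')=\chi_-(R_\pm(W^j))$. But $R_\pm(W^j)$ are least, so the left side of the displayed equation is non-negative. So is the right side, and therefore $R_\pm(\widehat G)$ are both least.

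(iii) If $G$ consists of balls, then each has exactly one suture, because $G$ is taut and $R_\pm(G)$ has no spheres. Otherwise, by irreducibility, $\partial G$ has a component of positive genus, and there is a non-zero class $\psi\in H^1(G)$. The sutures bound $R_+(G)$, so the values of $\psi$ on them sum to zero. As $F$ is connected, $\psi$ extends to $\widehat G$.

Suppose that $\psi$ vanishes on $\Gamma(\widehat G)$, and hence on $H$. It then vanishes on each inessential component $B$, whose first homology is generated by its boundary circles. So, away from the vertex balls, $\psi$ is dual to a combination of the annuli $H\cap B$.

By the proof of (i), the boundary curves of such an annulus bound discs in $\partial W$ or in vertex spheres. These discs lie in $G$, since they cannot contain the horizontal boundary of an essential component. The annulus and the discs form a singular sphere, which is null-homologous because $G$ is irreducible. So every loop has zero intersection number with the annulus. This gives $\psi=0$, a contradiction. $\square$

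## 7. The existence of minimising surfaces

Throughout this section, $N$ is balanced, with $n$ cells and weights in $[1,L]$.

### 7.1. Stabilisation

The essential feature of the next lemma is that its threshold does not depend on the weights.

**Lemma 7.1.** *Let $S$ be incompressible, with essential boundary and no spheres. Let $m_k$ be the cost of a least surface homologous to $S+kR_+$. Then $m_k=m_{k-1}+\rho$ whenever*
$$k>k_0:=\chi_-(S)+|\partial S|+|S\cap\mathrm{edges}|.$$

*Proof.* Adding a copy of $R_+$ shows that $m_k\le m_{k-1}+\rho$.

For the reverse inequality, let $T$ be a least surface homologous to $S+kR_+$, meeting $S$ in $\partial S$ and in transverse closed curves. Both surfaces are incompressible, so each of these curves is essential in both or in neither. The essential curves cut $S$ and $T$ into *patches*, each with $\chi\le0$. Call a patch of $S$ *heavy* if it has $\chi<0$, meets $\partial N$, or meets an edge. There are at most $k_0$ heavy patches.

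We first remove the inessential curves. Among all the discs that they bound in $S$ or $T$, choose one of least weight that contains no other. Its interior misses the other surface. In that other surface, replace the disc with the same boundary by a parallel copy of the chosen disc. By irreducibility, this is an isotopy. It reduces the number of curves, and no patch gains weight. Repeating this, we remove all the inessential curves, while $T$ stays least and no new heavy patch appears.

The cycle $T-S$ is homologous to $kR_+$. So there is a locally constant integer function $h$ on $N-(S\cup T)$ which rises by 1 across $T$, falls by 1 across $S$, and equals $0$ along $R_-$ and $k$ along $R_+$. For $1\le i\le k$, let $Y_i$ be the union of the patches that separate the values $i-1$ and $i$.

Since $k>k_0$, some $Y_i$ contains no heavy patch. The two patches at a curve of $\partial S$ separate the same two values, so this $Y_i$ misses $\partial N$. At each interior curve of $S\cap T$, it contains either none of the four incident sheets, or one from $S$ and one from $T$. So $Y_i$ is a closed surface homologous to $R_+$, and its cost is at least $\rho$.

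Remove from $T$ its patches in $Y_i$, and insert the patches of $S$ in $Y_i$. This gives an embedded surface $T'$, equal to $T-Y_i$ as a chain, and so homologous to $S+(k-1)R_+$. The inserted patches have $\chi=0$ and $w=0$. Moreover $\chi_-=-\chi$ for every surface made of patches. Hence
$$m_{k-1}\le\operatorname{cost}(T')=\operatorname{cost}(T)-\operatorname{cost}(Y_i)\le m_k-\rho.\qquad\square$$

### 7.2. A starting surface

**Lemma 7.2.** *Suppose that some class in $H^1(N)$ is non-zero on $\Gamma(N)$. Then there is an incompressible surface $S$, with essential boundary and no spheres, such that:*

(i) *$S$ has non-zero intersection number with some loop in $\Gamma(N)$;*

(ii) *$\chi_-(S)$, $|S\cap\mathrm{edges}|$ and $\ell:=|\partial S\cap\mathrm{faces}|$ are at most $2^{O(n)}$;*

(iii) *for each $k\ge0$, the surface $S+kR_+$ minimises $\chi_-$ among homologous surfaces.*

*Proof.* Let $D$ be the double of $N$. Triangulate it with $O(n)$ tetrahedra, so that the cells are subcomplexes and the vertex balls are cones. Apply Theorem 2.1(i) to the surface $R_+\cup R_-$ in $D$. This shows that $D$ is irreducible and that the class $r=[R_+]$ satisfies $x(r)=\chi_-(R_+)$.

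Pull the given class back, under the folding map, to a class $\xi\in H^1(D)$. The integers $x(\xi+kr)-kx(r)$ do not increase with $k$, and they are at least $-x(\xi)$. So they are eventually constant. Set $\eta=\xi+kr$ for some large $k$. By convexity, $x(\eta+sr)=x(\eta)+sx(r)$ for all real $s\ge0$.

Apply Theorem 2.4 to $\eta$. Since $r$ vanishes on $\Gamma(N)$, some surface $V=V_i$ is non-zero on $\Gamma(N)$. Let $a>0$ be its coefficient in $\eta$. By (1) and the triangle inequality,
$$x(\eta)+sx(r)\le x(a[V]+sr)+x(\eta)-a\chi_-(V).$$
Taking $s=ka$ gives, for every $k\geq0$,
$$x([V]+kr)\ge\chi_-(V)+k\chi_-(R_+).\tag{2}$$

Push $V$ radially out of the vertex balls. It is incompressible, so we may remove its inessential curves of intersection with $\partial N$, by replacing discs of $V$ with copies of innermost discs in $\partial N$. There are $2^{O(n)}$ such steps, and each adds $O(n)$ points on the edges. Now set $S=V\cap N$. This satisfies (i) and (ii).

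Any surface homologous to $S+kR_+$ can be joined to $V-S$ along essential curves, giving a surface that represents $[V]+kr$. So (iii) follows from (2). $\square$

### 7.3. Spinning a least surface

**Theorem 7.3.** *Suppose that some class in $H^1(N)$ is non-zero on $\Gamma(N)$. Then there is a minimising spun normal surface $Z$ that contains a quadrilateral in some tetrahedron. Moreover, $2^{O(n)}L$ bounds both the number $A$ in Proposition 6.1 and the integers in a description of the pruned surface.*

*Proof.* Take $S$ from Lemma 7.2. Each curve of $\partial S$ meets a face, so the number $k_0$ in Lemma 7.1 is at most $2^{O(n)}$. Let $T$ be a least surface homologous to $S+k_0R_+$. By Lemma 7.2(iii),
$$w(T)\le w(S)+k_0\,w(R_+)\le2^{O(n)}L.$$

The surface $T^j$ has cost $m_{k_0}+2j\rho$, which equals $m_{k_0+2j}$ by Lemma 7.1. So it is least. For the same reason, so are $T^j+R_\pm$.

Over any cap, the function $f$ of Section 4.1 has a real lift that varies by at most $\ell$. So each component of the intersection of $T^\infty$ with a cell either lies below height $\ell+1$ or is a normal disc in the collar. Apply Lemma 3.1(ii) to $T^j$ for large $j$. This gives a minimising spun normal surface $Z$, with the same edge points and face arcs as $T^\infty$.

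If $Z$ had no quadrilateral, then $\Gamma(N)$ could be isotoped into the core, and so off $Z$. This would contradict Lemma 7.2(i).

Now apply Lemma 5.1, using height as depth, with $b$ and $d$ both $O(\ell+1)$. This gives a height $j_0=O(n(\ell+1))$ below which lie $H$ and all the compact components of $\mathcal B$, other than those between copies of components of $\partial N$. The weight of $Z$ below this height is
$$w(T)+2j_0\,w(R_+)\le2^{O(n)}L.$$
This gives the bound on $A$. It also bounds the number of edge points below height $j_0$.

Pruning removes only points below height $j_0$. Number the points on each edge starting from one below this height, and index each family of discs by the numbers of one of its corners. All finite endpoints of the indexing intervals then come from points below height $j_0$, and the tails may be taken to start by that height. The corners of any higher disc differ in height by at most $\ell$. So all the integers in the description are at most $2^{O(n)}L$ in absolute value. $\square$

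## 8. The certificate and its verification

Let $M$ be closed and connected, with a simplicial triangulation having $t$ tetrahedra, and let $\phi\ne0$. We give a certificate which implies that $x(\phi)=\nu$, and which exists whenever this equation holds and $M$ is irreducible.

### 8.1. The certificate

The certificate consists of:

(i) descriptions of spun normal surfaces $Z_i$ for manifolds $N_i$, where $0\le i<s\le t+1$, and where $N_0=M$, $G_{i+1}=G(Z_i)$ and $N_{i+1}=\widehat G_{i+1}$;

(ii) a positive integer $q$, and a positive integer $a_\Sigma$ for each component $\Sigma$ of $Z_0$.

Each component of $Z_0$ contains a cap of the core, so there are $O(t)$ of them.

### 8.2. The verification

The verifier uses Proposition 5.2 to construct the manifolds in turn, and checks that:

(1) each $Z_i$ is admissible;

(2) for $0<i<s$, the manifold $N_i$ has no boundary spheres, and each of its components meets both $R_+$ and $R_-$;

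(3) the boundary of each component of $G_s$ is a sphere with one suture;

(4) $\sum a_\Sigma[\Sigma]=q\phi$ and $\sum a_\Sigma\,\chi_-(\Sigma)=q\nu$.

Twice the number of tetrahedra plus the number of prisms is $2t$ at every stage. So each $N_i$ has $O(t)$ cells, with a constant independent of $i$, and the verification takes polynomial time.

### 8.3. Why the certificate determines the norm

Suppose that the checks succeed. For $i\geq1$, a component of the parallelity bundle of $Z_i$ that enters $F\times I$ has a base containing a covering space of $F$. This base is non-compact or non-planar, so the component is essential. Hence we may regard the guts as nested:
$$G_s\subset\dots\subset G_1\subset M.$$

By (3), we can replace each component of $G_s$ by a ball. This removes closed connected summands from $M$ and from all the intermediate manifolds. It affects none of the surfaces, and none of the products in Lemma 4.1. By Lemma 2.3, it does not change the norm of $[Z_0]$. So we may assume that $G_s$ is taut.

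Suppose that $G_{i+1}$ is taut and $i\ge1$. By Lemmas 4.1 and 2.2, the manifold $W^j$ obtained from $Z_i$ is taut. By (2) and Theorem 2.1(i), so is $N_i$. By Lemmas 4.1 and 2.2 again, so is $G_i$.

By induction $G_1$ is taut, and therefore so is $M\backslash Z_0$. Theorem 2.1(i) now gives $x([Z_0])=\chi_-(Z_0)$. For $K\ge\max a_\Sigma$, the triangle inequality and (4) give
$$K\chi_-(Z_0)\le x(q\phi)+\sum(K-a_\Sigma)\chi_-(\Sigma),$$
and so $x(q\phi)\ge q\nu$. Parallel copies of the surfaces $\Sigma$ give the opposite inequality. Hence $x(\phi)=\nu$.

### 8.4. Why the certificate exists

Suppose that $M$ is irreducible and that $x(\phi)=\nu$. Give every edge weight 1, and take the surfaces $V_i$ from Theorem 2.4. The linear system $\sum a_i[V_i]=\phi$ has a non-negative solution. By Cramer's rule, it has a non-negative rational solution with polynomially many digits. Clearing denominators gives a least normal surface that represents some multiple $q\phi$, and whose weight has polynomially many digits.

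Let $Z_0$ be the result of pruning this surface, and let the integers $a_\Sigma$ be the sizes of its parallel families. Then (4) holds. By Proposition 6.1, $Z_0$ is admissible, and $N_1$ is balanced with weights at most some $L_1$ having polynomially many digits.

Suppose that $N_i$ has been constructed, with weights at most $L_i$. If $G_i$ is a union of balls with one suture each, we stop. Otherwise, Proposition 6.1(iii) allows us to apply Theorem 7.3, and we let $Z_i$ be the pruned surface. By Proposition 6.1, it is admissible, and $N_{i+1}$ is balanced with weights at most $L_{i+1}=2^{O(t)}L_i$. Condition (2) holds because these manifolds are balanced.

Each such step reduces the number of tetrahedra, so we stop with $s\le t+1$. Throughout,
$$\log L_i\le\log L_1+O(t^2),$$
and so all the descriptions have polynomial size. The weights serve only in this existence proof, and are not part of the certificate.

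## 9. Reduction to closed irreducible 3-manifolds

### 9.1. Doubling

**Lemma 9.1.** *Let $DM$ be the double of a compact 3-manifold $M$, and let $D\phi$ be the pull-back of $\phi$ under the folding map. Then $x(D\phi)=2x(\phi)$.*

*Proof.* Doubling a surface gives $x(D\phi)\le2x(\phi)$.

Consider closed surfaces $Y\subset DM$ with $\chi_-(Y)\le x(D\phi)$, whose intersection with each half represents a class of norm $x(\phi)$. A norm-minimising surface for $D\phi$ is an example. Choose $Y$ to meet $\partial M$ in the fewest curves.

Suppose that some component $E$ of $Y$ in one half is a disc, and let $E'$ be its mirror image. Compress $Y$ until it misses the interior of $E'$. Then replace $E$ by $E'$, and push the result off $\partial M$ along $\partial E$. This does not increase $\chi_-$. It changes the class in each half by the class of a disc, and so preserves its norm. But it removes a curve, which contradicts the choice of $Y$.

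So there are no such discs. Therefore $\chi_-(Y)$ is the sum of its values on the two halves, and this is at least $2x(\phi)$. $\square$

### 9.2. Crushing spheres

Here triangulations need not be simplicial, and normal surfaces carry no orientation. We record a class by integers on the oriented edges of the dual graph, which are summed around loops. One can pass between this form and a simplicial cocycle in polynomial time.

Let $\Sigma$ be a normal sphere containing a quadrilateral, in a closed triangulated manifold $M$. Form $H$ and $\mathcal B$ as in Section 4.2. The prisms of $H$ form cycles, and chains joining faces of tetrahedra. To *crush* $\Sigma$, discard the prisms and glue the two faces at the ends of each chain directly. This gives a triangulation with fewer tetrahedra, of a space $M'$.

Each new dual edge corresponds to a path of old ones, and we label it by the sum along that path. These paths share no edges, so the sum of the absolute values of the labels does not increase.

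**Lemma 9.2.** *The space $M'$ is a closed 3-manifold, and the new labels define a class with the same norm as $\phi$.*

*Proof.* Cut $M$ along $\Sigma$ and attach two balls. The annuli $H\cap\mathcal B$ extend, by discs in these balls and in the vertex balls, to disjoint spheres. Cut along these spheres and attach balls too. By Lemma 2.3, the norm is unchanged.

The effect is to separate $H$ from $\mathcal B$, plug every annulus with a copy of $D^2\times I$, and cap off the boundary spheres. Each component of $\mathcal B$ becomes $S^3$ or $\mathbb{RP}^3$. A cycle of prisms is a solid torus whose annuli wind along its core, so it becomes a manifold with finite first homology. These components contribute nothing to the norm. The remaining components form $M'$, and the new labels represent the induced class. $\square$

If $M$ is reducible, then it contains a normal sphere that is not a vertex link [8]. Write its vector as a positive combination of primitive integer vectors on extreme rays of the normal solution cone. These vectors are connected normal surfaces with $2^{O(t)}$ discs [7]. None of them is a vertex link, since the sphere would then contain that link as a component. So each contains a quadrilateral. One of them has $\chi>0$, and either it or twice it is a sphere. Thus we can always crush a sphere with $2^{O(t)}$ discs.

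### 9.3. Proof of Theorem 1.1

Given $M$, $\phi$ and $\nu$, the verifier first forms the double. The certificate supplies a sequence of normal surfaces containing quadrilaterals. The verifier checks by Theorem 2.5 that each is a sphere, and crushes it. It then makes the final triangulation simplicial, by taking the second barycentric subdivision.

For each component on which the class is non-zero, the certificate supplies a value for the norm and a certificate for that value as in Section 8. The verifier checks these, and checks that the values sum to $2\nu$.

If all the checks succeed, then $x(\phi)=\nu$, by Section 8.3 and Lemmas 9.1 and 9.2. Conversely, suppose that $x(\phi)=\nu$. Each crushing reduces the number of tetrahedra, so linearly many of them make every component irreducible. Section 8.4 then provides the rest of a certificate of polynomial size. $\square$
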